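\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Minimal waiting in multi-class, multi-pool service systems\\ with on-demand agents and general response times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Customers of several classes arrive at rates proportional to a large parameter $r$. They are served by agents who must be invited from finite pools. An invited agent answers after a random time and may decline. After a service, the agent may stay or go home. Response and service times have arbitrary distributions with finite third moments.

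We characterize the smallest long-run mean number $V(r)$ of waiting customers and agents that any invitation and matching policy can achieve. It is governed by the value $W$ of a deterministic least-squares problem in the Laplace transforms of these distributions:
$$
W(r\ell)/\ell\ \le\ 1+V(r)\ \le\ \ell\,W(r/\ell),\qquad \ell=K\log r .
$$
The upper bound is attained by a linear feedback scheme, which does not need to know the arrival rates. The lower bound holds even for policies that learn each response as soon as the invitation is sent.

For connected systems with one response-time law we give $W$ by an explicit integral formula. Gamma response times of shape $\alpha$ give $r^{\alpha/(2\alpha+1)}$ up to logarithms, so every exponent in $(0,1/2)$ occurs. Lognormal response times give $\sqrt r\,\exp(-(v/2+o(1))\sqrt{\log r})$, where $v^2$ is the variance of their logarithm. In a two-class system with only exponential times, the exponent is $1/3$, $2/5$ or $1/2$, depending on the response rates.
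\end{abstract}

\section{Introduction}
\label{sec-intro}

Contact centers, telemedicine services and similar platforms rely on specialists whose time is too expensive to keep them on standby. These agents are invited when they are needed, and an invitation takes effect only after a random delay, if at all. Inviting too few agents makes customers wait, and inviting too many makes agents wait. The operator wants both queues to be short.

Pang and Stolyar \cite{PS} introduced a queueing model for this problem. It has one customer class, one unlimited pool of agents and exponential response times. They analyzed a particular feedback scheme as the arrival rate $r$ grows, and found that it keeps the queues at the scale $\sqrt r$. They left open three extensions: non-exponential response times, finite pools in which service times matter, and the design of efficient schemes for several classes and pools. All three lead to the same question. \emph{How short can the queues be made, by any policy, and which policy does it?}

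We answer this question, up to logarithmic factors, in a model that contains all three extensions. The model is a control problem whose state includes the ages of order $r$ pending invitations and ongoing services. Nevertheless, its optimal cost is determined by one matrix function $R(s)$, the Laplace transform of the mean effect of invitations and services on the queues.

The idea is as follows. Suppose that the controller reacts to each unit of noise by changing the invitation and matching rates, $t$ time units later, by $-\gamma(t)$. Let $q(t)$ be the mean displacement of the queues that remains at that time. Noise arrives at a rate of order $r$. Hence the queues fluctuate by about $\sqrt r\,\|q\|$ and the rates by about $\sqrt r\,\|\gamma\|$, where the norms are in $L^2$. The rates have means of order $r$ and cannot be negative, which suggests the constraint $\|\gamma\|^2\le r$. We therefore define $W(r)$, essentially, as the minimum of $\sqrt r\,\|q\|$ under this constraint. Our main theorem shows that this calculation can be realized in the stochastic system, and that no policy, however nonlinear, does substantially better.

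\subsection{Contributions and comparisons}

Nguyen and Stolyar \cite{NS1,NS2} extended the model of \cite{PS} to agents who may stay after a service and to impatient customers and agents. They gave local stability conditions for the fluid limits of the same scheme. Their models have one class, one pool and exponential times. Ours includes agents who stay, but not impatience.

With one class and an unlimited pool, the problem is that of an inventory with independent lead times and order crossover. The closest earlier result is due to Stolyar and Wang \cite{SW}. They proved that a generalized base-stock policy has cost $o(\sqrt r)$ for exponential lead times, and they studied other distributions by simulation. T.~Wang \cite{Wang} proposes further single-item policies and lower bounds in a periodic-review model. That paper also reviews recent policies of Stolyar, Taneja and Wang and of Wei and Yang. We claim no novelty for the single-class exponential case. Our contribution is a two-sided estimate of the optimal cost that holds for general distributions and for networks. We know of no earlier estimate of this kind.

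In the literature on matching queues, such as \cite{GW,KAG}, both sides of the market arrive exogenously, so delayed control of the supply plays no role. For restless bandits, Hong et al.\ \cite{HXCW} showed that a locally unstable fluid model forces a square-root gap to the fluid bound. A zero of $R$ in the right half-plane has a similar effect here.

Several of our tools are classical. Linear filters were applied to production control by Simon \cite{Simon}. The problem that defines $W$ is a Wiener--Hopf design problem \cite{YJB}, and integral formulas such as \eqref{eq-J} are known for linear systems with limited control energy \cite{CHC}. These theories take linear dynamics and a quadratic criterion as given. In our model the queues are nonnegative, the pools are finite, the cost is linear, and the controller's own actions generate part of the noise.

The main new step is the lower bound. We extract from an \emph{arbitrary} policy its linear response to one extra arrival. Nonnegativity of the queues and of the activity counts then turns bounds on their means into $L^2$ bounds on this response. This step is modeled on the level-1 inequality for Boolean functions; see \cite[Chapter 5]{OD}.

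\subsection{Organization of the paper}

Section \ref{secModel} defines the model and the linear scheme, and Section \ref{secMain} states the results. Sections \ref{secUpper} and \ref{secLower} prove the upper and the lower bound. Section \ref{secW} evaluates $W$, and Section \ref{secEx} gives two examples. Section \ref{secDisc} discusses what remains open.

\subsection{Basic notation and conventions}

Vectors are columns, $\be_i$ is a unit vector, $\bone$ is the vector of ones and $I$ is the identity matrix. The Euclidean norm of a vector or matrix is $|\cdot|$. Inequalities between vectors are coordinatewise. Positive constants $c$ and $K$ depend only on the model data and may change from line to line. The parameter $r$ is always sufficiently large. We write $a(r)\approx b(r)$ if $a(r)/b(r)$ lies between two fixed powers of $\log r$.

Functions of time vanish on $(-\infty,0)$, and $*$ denotes convolution. A vector or matrix function $\phi\in L^2[0,\infty)$ has a Laplace transform $\hat\phi$ in the Hardy space $H^2$ of the half-plane $\re s>0$. We put
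$$
\|\hat\phi\|^2=\|\phi\|^2=\int_0^\infty|\phi(t)|^2dt=\frac1{2\pi}\int_{-\infty}^\infty|\hat\phi(\ii\omega)|^2d\omega .
$$
By Cauchy--Schwarz, $|\hat\phi(s)|\le\|\phi\|/\sqrt{2\re s}$. Multiplication by an analytic function bounded by $K$ increases the norm at most $K$ times. We refer to \cite{Garnett} for outer functions.

We use Freedman's inequality \cite{Freedman} in the following form. Let $M$ be the final value of a martingale that starts at $0$, has increments bounded by $a$, and has predictable quadratic variation at most $v$. Then for every $p$ there is a constant $K_p$ such that
\begin{equation}\label{eq-freedman}
\pr\big\{|M|>K_p\big(\sqrt{v\log r}+a\log r\big)\big\}\le r^{-p}.
\end{equation}
The same bound holds for integrals against a compensated Poisson process.

\section{Model and algorithm}
\label{secModel}

\subsection{Model}

There is a finite set $\cI$ of customer classes. Class $i$ has its own queue and arrives as a Poisson process of rate $r\la_i>0$, independently of the other classes. There are finitely many pools, and pool $p$ has $\lfloor rC_p\rfloor$ agents. At any time an agent is at home, engaged in an activity, or waiting in an agent queue. Each agent queue belongs to one pool, and a pool may have several queues, for example one per skill. The finite set of agent queues is $\cJ$.

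There are finitely many types $k$ of \emph{activities}, of two kinds.
\begin{itemize}
\item An \emph{invitation} takes an agent of a specified pool from home. After a random time $S$, the agent either declines and returns home, or joins one of the queues of its pool.
\item A \emph{service} takes one customer and one agent from specified queues. After a random time $S$, the customer leaves or joins a customer queue, and the agent goes home or joins one of the queues of its pool. For each service type, the agent goes home with positive probability.
\end{itemize}
Every queue is used by at least one service type. Let $a_k\in\{0,1\}^{\cI\cup\cJ}$ list what an activity of type $k$ takes from the queues, and let the random vector $Z$ list what it returns to them. The \emph{outcomes} $(S,Z)$ of different activities are independent. Their joint law depends on the type and is arbitrary, subject to
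$$
S>0\ \text{ a.s.},\qquad \E_k S^3<\infty .
$$
An activity cannot be interrupted. An invitation that expires after a preset time is simply another invitation type.

A \emph{policy} decides when to start activities, using the observed history and possibly independent randomization. We call it \emph{informed} if it also sees the outcome of each activity immediately after starting it. Initially the queues are empty and all agents are at home. With $Q(t)$ the vector of queue lengths, the cost of a policy is
$$
\limsup_{t\to\infty}\frac1t\int_0^t\E\,\bone^TQ(\tau)\,d\tau .
$$
Let $V(r)$ be the infimum of the cost over all (uninformed) policies. Up to a constant factor, $V(r)/r$ is the least total waiting time of customers and agents per arrival.

Define matrices $m(t)$ and $R(s)$, with rows indexed by the queues, through their columns
$$
m_k(t)=\E_k[Z;\,S\le t]-a_k\quad(t\ge0),\qquad R_k(s)=\E_k[e^{-sS}Z]-a_k\quad(\re s\ge0).
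$$
Then $m$ has bounded variation, $\hat m(s)=R(s)/s$, and $R$ is bounded and Lipschitz. Extend $\la$ by zeros on $\cJ$. Throughout the paper we make two assumptions.
\begin{itemize}
\item[(A1)] There is a vector $u^*$ with positive coordinates such that $R(0)u^*+\la=0$, and $\sum_{k\in p}u_k^*\,\E_kS<C_p$ for each pool $p$. The sum is over the activity types that use agents of pool $p$.
\item[(A2)] The matrix $R(0)$ has full row rank. We fix a right inverse $R^+$ of it.
\end{itemize}
The first assumption says that the mean flows can be balanced with spare capacity. The second says that the mean drift of the queues can be steered in every direction.

Number the activities in the order in which they start. The $n$-th has type $k_n$, starting time $T_n$ and outcome $(S_n,Z_n)$. Let $\cG_n$ be generated by the \emph{entire} arrival process, the randomization, and the first $n$ outcomes. Under any policy, informed or not, $(k_n,T_n)$ is $\cG_{n-1}$-measurable. Given $\cG_{n-1}$, the $n$-th outcome has the law of type $k_n$.

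Let $A(t)$ count the arrivals and $U(t)$ the starts of each type in $[0,t]$. If no activity is in progress initially, then
\begin{equation}\label{eq-Q}
Q(t)=Q(0)+A(t)+\int_{[0,t]}m(t-\tau)\,dU(\tau)+H(t),
\end{equation}
where
$$
H(t)=\sum_{n:\,T_n\le t}\Big(Z_n1\{T_n+S_n\le t\}-a_{k_n}-m_{k_n}(t-T_n)\Big).
$$
For fixed $t$, the terms of $H(t)$ are bounded martingale differences with respect to $(\cG_n)$. The \emph{noise} is the process $N(t)=A(t)-r\la t+H(t)$. The controller can compute $N(t)$ from what it has observed by time $t$.

\subsection{The linear scheme}
\label{secScheme}

The scheme has a matrix kernel $\gamma$, a deterministic plan $u^0(t)$, and constants $c_0,\delta>0$. They are chosen in Section \ref{secUpper}. Put $G=\lceil r^5\rceil$ and $L=r^{10}$. The scheme repeats a cycle of three steps.

(i) \emph{Setting aside.} In each class, the waiting customers in excess of $G$ are ignored until the next cycle. They still incur cost.

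(ii) \emph{Run.} Time, $A$, $U$ and $N$ are restarted from zero. For $0\le t\le L$ the controller computes the rates
\begin{equation}\label{eq-scheme}
u(t)=r\,u^0(t)-\Big[\int_{[0,t]}\gamma(t-\tau)\,dN(\tau)\Big]_{\delta r},
\end{equation}
where the bracket truncates each coordinate to $[-\delta r,\delta r]$. It starts an activity of type $k$ whenever $\int_0^tu_k$ reaches a positive integer. If a required start is impossible, it starts nothing more until time $L$.

(iii) \emph{Reset.} The controller waits for all activities in progress to end. Handling one agent at a time, it then lets every waiting agent serve customers until that agent goes home. Next, again one agent at a time, it brings $\lceil c_0r\rceil$ agents into each agent queue. Finally it waits until each class has at least $c_0r$ waiting customers who are not set aside.

The first cycle is preceded by a reset. The resets only serve to recover from rare failures, and almost all time is spent under the linear rule \eqref{eq-scheme}.

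\section{Main Results}
\label{secMain}

For $b>0$ define
\begin{equation}\label{eq-W}
\ep(b)=\inf\left\{\Big\|\frac{I-R(s)\Gamma(s)}{1+s}\Big\|:\ \Gamma\in H^2,\ \|\Gamma\|^2\le b\right\},\qquad W(b)=\sqrt b\;\ep(b).
\end{equation}
Here $\Gamma=\hat\gamma$ is a matrix with one row per activity type and one column per queue. We may take $\gamma$ real, since passing to its real part increases neither norm.

\begin{thm}\label{th-main}
There is a constant $K$ such that, for all large $r$ and $\ell=K\log r$,
\begin{equation}\label{eq-main}
\frac{W(r\ell)}{\ell}\ \le\ 1+V(r)\ \le\ \ell\,W(r/\ell).
\end{equation}
The upper bound is attained by the linear scheme. The lower bound remains valid if informed policies are allowed.
\end{thm}

In particular, $\log(1+V(r))/\log r$ and $\log W(r)/\log r$ have the same lower limit and the same upper limit. If $W$ is comparable to a power of $r$, then $1+V\approx W$.

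For irregular laws the two bounds are still close on average. They equal $\sqrt{r/\ell}\,\ep(r\ell)$ and $\sqrt{r\ell}\,\ep(r/\ell)$. The function $\ep$ is nonincreasing and lies between $c/\sqrt b$ and $K$ (Lemma \ref{lem-point}). The logarithm of the ratio of the bounds therefore telescopes when integrated against $dr/r$, and its average over $r\le r_1$ is at most $(2+o(1))\log\log r_1$.

Like the scheme of \cite{PS}, the linear scheme can be run without knowing the arrival rates.

\begin{thm}\label{th-blind}
Let $\Lambda$ be a compact set of positive arrival-rate vectors, each satisfying {\rm(A1)}. There is a constant $K$ and, for each large $r$, a single policy whose cost is at most $\ell\,W(r/\ell)$, $\ell=K\log r$, for every $\la\in\Lambda$.
\end{thm}

Call the system \emph{connected} if the bipartite graph formed by the queues and the service types is connected, and if after every service the customer leaves and the agent goes home. This is the direct multi-class, multi-pool version of \cite{PS}. The \emph{acceptance law} of an invitation type is the law of $S$ given that the agent accepts. Let $f=(f_1,\dots,f_d)$ be the row of Laplace transforms of the distinct acceptance laws. Define $\ep_f$ and $W_f$ by \eqref{eq-W}, with $f$ in place of $R$.

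\begin{thm}\label{th-formula}
In a connected system, \eqref{eq-main} holds with $W_f$ in place of $W$. If $d=1$, then
\begin{equation}\label{eq-J}
W_f(b)^2=b\,\sup_{\rho>0}\Big\{\frac{1-e^{-J(\rho)}}2-\rho b\Big\},\qquad
J(\rho)=\frac1\pi\int_{-\infty}^\infty\log\frac{|f(\ii\omega)|^2+\rho(1+\omega^2)}{f(1)^2}\,\frac{d\omega}{1+\omega^2}.
\end{equation}
\end{thm}

Thus, in a connected system, the graph, the pool sizes and the service-time laws affect only the constant $K$.

\begin{cor}\label{cor-laws}
Consider a connected system.
\begin{itemize}
\item[(a)] If all acceptance laws are gamma and $\alpha$ is the smallest shape parameter, then $V(r)\approx r^{\alpha/(2\alpha+1)}$.
\item[(b)] If all acceptance laws have bounded densities and one of these is nonincreasing on $[0,\infty)$, then $V(r)\approx r^{1/3}$.
\item[(c)] If all acceptance laws are lognormal and $v^2$ is the largest variance of $\log S$, then
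$$V(r)=\sqrt r\,\exp\big(-(v/2+o(1))\sqrt{\log r}\,\big).$$
\item[(d)] If all acceptance times are bounded away from zero, then $V(r)\approx\sqrt r$.
\end{itemize}
\end{cor}

The last result covers every system with phase-type times, connected or not. Let $\sigma(s)=\min_{|w|=1}|w^*R(s)|$, where $w$ is complex and $w^*$ is its conjugate transpose.

\begin{cor}\label{cor-rational}
Suppose $R$ is rational. If $\sigma$ vanishes at a point with $\re s>0$, then $V(r)\approx\sqrt r$. Otherwise $V(r)\approx r^{\nu/(2\nu+1)}$, where $\nu\ge1$ is the smallest integer such that $\sigma(s)\ge c|s|^{-\nu}$ for large $s$, and $\sigma(s)\ge c|s-s_0|^{\nu+1}$ near each point $s_0$ of the imaginary axis.
\end{cor}

\section{Analysis of the linear scheme}
\label{secUpper}

We first turn a near-minimizer in \eqref{eq-W} into a smooth kernel. We then construct a plan that starts the system from rest and leads it to a prescribed safety stock. A concentration bound shows that a run follows the plan with high probability. The last step is to account for the resets.

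\subsection{The kernel and the plan}

\begin{lem}\label{lem-point}
For $\re s>0$,
\begin{equation}\label{eq-point}
\ep(b)\ge\frac{\sqrt{2\re s}-\sigma(s)\sqrt b}{|1+s|}.
\end{equation}
Moreover, $c/\sqrt b\le\ep(b)\le K$ for $b\ge1$. The same holds for $\ep_f$, with $|f(s)|$ in place of $\sigma(s)$.
\end{lem}

{\em Proof.} Let $w$ attain $\sigma(s)$, and let $\|\Gamma\|^2\le b$. Then $1\le|I-R(s)\Gamma(s)|+\sigma(s)|\Gamma(s)|$. Bounding both values by $H^2$ norms gives \eqref{eq-point}. Since $\sigma$ is bounded, the choice $s=Kb$ gives $\ep(b)\ge c/\sqrt b$. The choice $\Gamma=0$ gives $\ep(b)\le K$. $\Box$

For $\phi$ absolutely continuous on $[0,\infty)$, put $\|\phi\|_b=\|\phi\|+\|\phi'\|/b$. Note that
\begin{equation}\label{eq-sup}
\sup_t|\phi(t)|^2\le2\|\phi\|\,\|\phi'\|\le2b\|\phi\|_b^2 .
\end{equation}

\begin{lem}\label{lem-kernel}
For every $b\ge1$ there is a real kernel $\gamma$ such that $\gamma$ and $q=I-m*\gamma$ satisfy
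$$\|\gamma\|_b\le K\sqrt b,\qquad \|q\|_b\le K\ep(b).$$
\end{lem}

{\em Proof.} Choose $\Gamma$ with $\|\Gamma\|^2\le b$ such that $\Delta=(I-R\Gamma)/(1+s)$ has norm at most $2\ep(b)$. Put $\Gamma_1=\Gamma+R^+\Delta$. Then $\|\Gamma_1\|\le K\sqrt b$ and
$$
\frac{I-R\Gamma_1}{s}=\Big(I+\frac{R(0)-R(s)}{s}R^+\Big)\Delta .
$$
The factor in parentheses is bounded, so this function has norm at most $K\ep(b)$. Now let $\hat\gamma=b\Gamma_1/(b+s)$. Then
$$
\hat q=\frac{I-R\hat\gamma}{s}=\frac b{b+s}\cdot\frac{I-R\Gamma_1}{s}+\frac{I}{b+s}.
$$
If $\hat\phi=b\hat\chi/(b+s)$, then $\phi'=b(\chi-\phi)$, and so $\|\phi\|_b\le3\|\chi\|$. Also $\|e^{-bt}\|_b\le2/\sqrt b\le K\ep(b)$. Both claims follow. $\Box$

Using (A1), fix $c_0\in(0,1)$ such that
\begin{equation}\label{eq-c0}
\sum_{k\in p}(u_k^*+c_0)\,\E_kS+3c_0|\cJ|<C_p\quad\text{for all }p.
\end{equation}
In the rest of this section $Q$ excludes the customers who are set aside. At the start of a run, each agent queue has length $\lceil c_0r\rceil$, and each customer queue has length between $c_0r$ and $G$.

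\begin{lem}\label{lem-plan}
There is $\delta>0$ with the following property. For every such $Q(0)$ and every $y\in[0,c_0r]$ there is a plan $u^0$, with $\delta\le u_k^0(t)\le u_k^*+c_0-\delta$, for which
$$x(t)=Q(0)/r+\la t+(m*u^0)(t)$$
satisfies:
\begin{itemize}
\item[(i)] $|rx(t)|\le KG$ and $x_j(t)\le2c_0$, for all $t$ and all $j\in\cJ$;
\item[(ii)] $x(t)\ge(c_0/2)\bone$ for $t\le G$, and $rx(t)\ge(y-K)\bone$ for $t\ge G$;
\item[(iii)] $|rx(t)-y\bone|\le K$ for $t\ge2G$.
\end{itemize}
\end{lem}

{\em Proof.} Let $\bar m(t)=R(0)-m(t)$ and $D=\int_0^\infty\bar m(t)\,dt$. The moment assumption gives $\int_0^\infty(1+t)|\bar m(t)|\,dt<\infty$. For a small constant $\eta>0$ put $\theta(t)=\min\{\eta+\eta^2t,1\}$, and let $t_1$ be the time at which $\theta$ reaches $1$.

Define a continuous path $g$ as follows. On $[0,t_1]$,
$$g(t)=Q(0)/r-\eta Du^*+\la\int_0^t(1-\theta).$$
It then moves linearly to $g(G)=c_0\bone$, moves linearly to $g(2G)=(y/r)\bone$, and stays there. Put
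$$
z(t)=g(t)-Q(0)/r-\la\int_0^t(1-\theta)+\theta(t)Du^*,\qquad u^0=\theta u^*+R^+z'.
$$
Then $z(0)=0$, $z'=\eta^2Du^*$ before $t_1$, and $|z'|\le K/r$ after $t_1$. For small $\eta$ and large $r$, the bounds on $u^0$ therefore hold with $\delta=\frac\eta2\min_ku_k^*$.

Since $R(0)u^*=-\la$ and $R(0)R^+=I$,
$$
x(t)-g(t)=\int_0^\infty\bar m(\tau)\big[\theta(t)u^*-u^0(t-\tau)\big]\,d\tau .
$$
The bracket is at most $K\eta(1+\tau)$ in norm, with $K$ independent of $\eta$. Hence $|x-g|\le K\eta$ at all times. For $t\ge G$, the bracket is at most $K/r$ when $\tau<t-t_1$, and is bounded otherwise. Hence $|x-g|\le K/r$ for $t\ge G$. Claims (i)--(iii) now follow from the definition of $g$, if $\eta$ is small. $\Box$

\subsection{One run}

It is convenient to study a \emph{free run}. It uses rule \eqref{eq-scheme} and makes every required start, even if a queue becomes negative or a pool is exceeded. The actual run agrees with the free run until the first such violation. In a free run $0\le u_k(t)\le r(u_k^*+c_0)$. Therefore
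\begin{equation}\label{eq-spacing}
\text{starts of type $k$ are at least $1/(r(u_k^*+c_0))$ apart.}
\end{equation}
Probabilities in this subsection are conditional on the history before the run.

\begin{lem}\label{lem-conc}
Let $1\le b\le r/\log r$, and let $\phi$ be deterministic with $\|\phi\|_b<\infty$. In a free run, each of the following holds with probability at least $1-r^{-51}$, where $K$ does not depend on $b$, $\phi$ or $\gamma$.
\begin{itemize}
\item[(i)] For all $t\le L$, $\ \big|\int_{[0,t]}\phi(t-\tau)\,dN(\tau)\big|\le K\sqrt{r\log r}\,\|\phi\|_b$.
\item[(ii)] For all $t\le L$ and all $k$, at most $r(u_k^*+c_0)\E_kS+K\sqrt{r\log r}$ activities of type $k$ are in progress.
\end{itemize}
\end{lem}

{\em Proof.} (i) Fix $t$. The contribution of $H$ to the integral is the sum over $n$ of $\phi(t-T_n-S_n)Z_n$ minus its conditional mean given $\cG_{n-1}$. By \eqref{eq-sup}, these martingale differences are bounded by $K\sqrt b\,\|\phi\|_b$. For $\tau\ge0$ and $h>0$,
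$$|\phi(\tau)|^2\le h^{-1}\int_\tau^{\tau+h}|\phi|^2+2\int_\tau^{\tau+h}|\phi|\,|\phi'|.$$
Together with \eqref{eq-spacing}, this gives, for every type $k$ and every number $a$,
$$
\sum_{n:\,k_n=k}|\phi(t-T_n-a)|^2\le Kr\|\phi\|^2+2\|\phi\|\,\|\phi'\|\le Kr\|\phi\|_b^2 .
$$
Integrate over $a$ with respect to the law of $S$ for type $k$, and sum over $k$. This shows that the conditional variances add up to at most $Kr\|\phi\|_b^2$. The contribution of the arrivals satisfies the same bounds on jumps and variance. Since $\sqrt b\,\log r\le\sqrt{r\log r}$, inequality \eqref{eq-freedman} proves the claim simultaneously at all points of a grid of mesh $r^{-24}$.

Within one cell of the grid, the integral changes by at most
$$
r^{-12}\|\phi'\|\cdot(\text{variation of $N$ on }[0,L])+\sup|\phi|\cdot(\text{variation of $N$ on the cell}).
$$
The first variation is at most $\bone^TA(L)+KrL$. This is at most $Kr^{11}$ outside an event of exponentially small probability, so the first term is at most $K\|\phi\|_b$. By \eqref{eq-spacing}, the conditional probabilities $\pr\{T_n+S_n\in\text{cell}\mid\cG_{n-1}\}$ add up to at most $K$. By \eqref{eq-freedman}, with the required probability every cell contains at most $K\log r$ completions and arrivals. The second variation is then at most $K\log r$, and \eqref{eq-sup} finishes the proof of (i).

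(ii) By \eqref{eq-spacing}, the conditional means of the indicators $1\{k_n=k,\ T_n\le t<T_n+S_n\}$ add up to at most $r(u_k^*+c_0)\E_kS+1$. Apply \eqref{eq-freedman} on the grid, and note that a cell contains at most one start of each type. $\Box$

We now fix the parameters of the scheme. Let
\begin{equation}\label{eq-param}
b=\frac r{K_1\log r},\qquad y=K_2\sqrt{r\log r}\;\ep(b),
\end{equation}
with large constants $K_1$ and $K_2$. By Lemma \ref{lem-point}, $c\log r\le y=o(r)$. Take $\gamma$ from Lemma \ref{lem-kernel} and $u^0$ from Lemma \ref{lem-plan}. Call a run \emph{good} if Lemma \ref{lem-conc}(ii) holds and Lemma \ref{lem-conc}(i) holds for both $\phi=\gamma$ and $\phi=q$. A run is good with probability at least $1-r^{-50}$.

In a good run, the integral in \eqref{eq-scheme} is at most $K\sqrt{rb\log r}$. This is less than $\delta r$ if $K_1$ is large, so the truncation is inactive. Since $|U(t)-\int_0^tu|\le K$ and $m$ has bounded variation, \eqref{eq-Q} and $q=I-m*\gamma$ give
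$$
\Big|Q(t)-rx(t)-\int_{[0,t]}q(t-\tau)\,dN(\tau)\Big|\le K .
$$
Hence $|Q(t)-rx(t)|\le y/2$ on $[0,L]$ if $K_2$ is large. By Lemma \ref{lem-plan}, all queues stay nonnegative and the agent queues stay below $3c_0r$. By \eqref{eq-c0} and Lemma \ref{lem-conc}(ii), no pool is exceeded. So a good free run is the actual run. In it, $|Q|\le KG$ on $[0,2G]$ and $|Q|\le Ky$ on $[2G,L]$.

In any actual run, $\sup_{t\le L}|Q(t)|\le KG+\bone^TA(L)$, and the fourth moment of this bound is at most $Kr^{44}$. By Cauchy--Schwarz, runs that are not good contribute at most $1$ to $\E\sup_{t\le L}|Q(t)|^2$. Since $G^2\le KL$, we conclude that
\begin{equation}\label{eq-run}
\E\int_0^L|Q(t)|\,dt\le KyL,\qquad \E|Q(L)|^2\le Kr^2 .
\end{equation}

\subsection{Proof of the upper bound in Theorem \ref{th-main}}

We first show that the length $\Theta$ of a reset satisfies $\E\Theta^2\le Kr^2$, given the history before its cycle. By \eqref{eq-spacing}, the wait for the activities in progress has second moment at most
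$$
\E\sum_n\big((T_n+S_n-L)^+\big)^2\le K\sum_k\E_k\big[(rS+1)S^2\big]\le Kr .
$$
Sending one agent home takes a number of services with a geometric tail. Each service is preceded by at most one wait for an arrival.

Every agent queue can be reached from home, with positive probability, by an invitation followed by a finite chain of services. Otherwise, consider the set of unreachable agent queues. Under $u^*$ its outflow is positive. Its inflow comes only from services that take agents from this set, so it is strictly smaller than the outflow. This contradicts (A1). To bring an agent to a given queue, we try such a chain. If an outcome deviates from it, we send the agent home and try again. By \eqref{eq-c0}, an agent is always available at home for this purpose.

The rest of the reset thus consists of at most $Kr$ procedures, including the final wait for customers. The duration of each has a bounded second moment. Minkowski's inequality gives $\E\Theta^2\le Kr^2$.

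The number of arrivals during a reset therefore has second moment at most $Kr^4$. By \eqref{eq-run} and Cauchy--Schwarz, the expected cost of a reset is at most $Kr^3$. So the expected cost of a cycle, not counting the customers who are set aside, is at most $KyL$.

It remains to bound the number of those customers. Fix a class. Let $X_n$ be the number set aside in cycle $n$, and let $\xi_n$ be the number of its other customers who wait at the end of that cycle. Then $X_{n+1}=(X_n+\xi_n-G)^+$. Given the history before the cycle, $\E\xi_n^2\le Kr^4$. For $\Phi(x)=x(x+G)$ we have $\Phi(X_{n+1})\le(X_n+\xi_n)^2$, and hence
\begin{equation}\label{eq-drift}
\E\Phi(X_{n+1})\le\E\Phi(X_n)-(G-Kr^2)\,\E X_n+Kr^4 .
\end{equation}
Summing over $n$ shows that the long-run average of $\E X_n$ is at most $Kr^4/G\le1$.

A cycle has conditional mean length at most $2L$, and at most $t/L+1$ cycles begin by time $t$. The cost of the scheme is therefore at most $Ky$. By \eqref{eq-param} and the monotonicity of $\ep$, we have $1+Ky\le\sqrt{r\ell}\,\ep(r/\ell)=\ell\,W(r/\ell)$ when $\ell$ is a large enough multiple of $\log r$. $\Box$

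\subsection{Proof of Theorem \ref{th-blind}}

If $u^*$ satisfies (A1) for $\la$, then $u^*+R^+(\la-\la')$ satisfies it for all $\la'$ near $\la$. By compactness we can choose $u^*$ for each point of $\Lambda$ so that all constants above are uniform. The kernel $\gamma$ does not depend on $\la$.

In cycle $n\ge2$, estimate $\la$ by the empirical arrival rates on the time interval $[0,(n-1)L]$, divided by $r$. Let $\la^{(n)}$ be a nearest point of $\Lambda$, and let $\la^{(1)}\in\Lambda$ be arbitrary. Use $\la^{(n)}$ in place of $\la$, both in the plan and in $N$.

If $|\la^{(n)}-\la|\le r^{-20}$, this changes $N$ by a function of variation at most $1$ on $[0,L]$. By \eqref{eq-sup}, Lemma \ref{lem-conc} and all the estimates for the cycle remain valid. For fixed $r$, the complementary event $B_n$ has probability exponentially small in $n$.

On $B_n$ property \eqref{eq-spacing} still holds. So the conditional second moments of $\xi_n$ and of the cycle length, and the conditional cost of the agents and customers not set aside, are bounded by a constant depending on $r$. In particular $\E X_n^2=O(n^2)$, and $\sum_n\E[(1+X_n);B_n]<\infty$. The events $B_n$ thus add a finite total amount to the expected cost and to the sum of the inequalities \eqref{eq-drift}. They do not affect the long-run bound. $\Box$

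\section{Analysis of an arbitrary policy}
\label{secLower}

Fix a policy, possibly informed, and denote its cost by $V$. We will construct from it a matrix $\Gamma$ that is good for problem \eqref{eq-W}. We may assume $V\le r$, because the left side of \eqref{eq-main} is at most $K\sqrt r$. Put
$$
T=r^2,\qquad h=\frac{\log r}r,\qquad \zeta=(1+V)\sqrt h .
$$

\subsection{The linear response of a policy}

\begin{lem}\label{lem-count}
The number of starts in a fixed interval of length $t\ge1$ has second moment at most $K(rt)^2$.
\end{lem}

{\em Proof.} Choose $a>0$ such that $\pr_k\{S>a\}\ge1/2$ for all $k$. Consider the activities started in an interval of length $a$. Those with $S>a$ use different agents, so there are at most $Kr$ of them. The number of starts in the interval is therefore dominated by a sum of $Kr$ geometric variables. Now apply Minkowski's inequality. $\Box$

\begin{lem}\label{lem-response}
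For every class $i$ there is a vector function $\gamma_i$, supported on $[0,T]$, such that
$$
\|\gamma_i\|^2\le Kr\log r,\qquad \int_0^T|\be_i-(m*\gamma_i)(\tau)|^2d\tau\le K\zeta^2 .
$$
\end{lem}

{\em Proof.} By the definition of the cost, there is a deterministic time $t_0$ such that
\begin{equation}\label{eq-t0}
\E|Q(t_0)|+\frac1T\int_{t_0}^{t_0+2T}\E|Q(t)|\,dt\le3V+1 .
\end{equation}
Let $M(a)=A_i(a+h)-A_i(a)-r\la_ih$ for $a\in[t_0,t_0+T]$, and $M(a)=0$ for other $a$. Define the averaged covariances
$$
\bar q(\tau)=\frac1{r\la_ihT}\int\E[Q(a+\tau)M(a)]\,da,\qquad
\bar u(\tau)=\frac1{r\la_ihT}\int\E[U(a+\tau)M(a)]\,da .
$$

\emph{Step 1: a linear relation.} The policy does not anticipate arrivals, so $\bar u(\tau)=0$ for $\tau\le0$. By Fubini's theorem, $\bar u$ is absolutely continuous, with
$$
\bar u'(\tau)=\frac1{r\la_ihT}\,\E\int M(t-\tau)\,dU(t).
$$
The variable $M(a)$ is $\cG_0$-measurable, so $\E[H(t)M(a)]=0$. Lemma \ref{lem-count} justifies summing the martingale differences here. Also $\E[A(a+\tau)M(a)]=r\la_i\min\{\tau,h\}\be_i$ for $\tau\ge0$ and $a\in[t_0,t_0+T]$. Writing the integral in \eqref{eq-Q} as $\int dm(\tau)\,U(t-\tau)$, we obtain
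\begin{equation}\label{eq-linear}
\bar q(\tau)=\min\{\tau/h,1\}\,\be_i+(m*\bar u')(\tau),\qquad\tau\ge0 .
\end{equation}

\emph{Step 2: test statistics.} Let $\psi$ be a real function supported on $[0,T]$, with $\|\psi\|=1$. Put $\Xi_t=h^{-1}\int\psi(t-a)M(a)\,da$. Then
\begin{equation}\label{eq-test}
\int\psi\,\bar q=\frac1{r\la_iT}\,\E\int_{t_0}^{t_0+2T}\Xi_t\,Q(t)\,dt,\qquad
\int\psi\,\bar u'=\frac1{r\la_iT}\,\E\int_{[t_0,t_0+2T]}\Xi_t\,dU(t).
\end{equation}
The variable $\Xi_t$ is the integral of a deterministic function against the compensated arrivals of class $i$. That function is a moving average, over a window of length $h$, of a function of norm at most $1$. So its norm is at most $1$ and its supremum is at most $h^{-1/2}$. By \eqref{eq-freedman}, $|\Xi_t|\le K_p\sqrt{r\log r}$ with probability at least $1-r^{-p}$.

Let $Y$ be $r^3$ plus the number of all arrivals in $(t_0,t_0+2T]$. The supremum and the variation of $M$ are at most $KY$. By Cauchy--Schwarz,
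$$|\Xi_t|\le Kr^2Y,\qquad |\Xi_t-\Xi_{t'}|\le KrY|t-t'|^{1/2}.$$
Let $\Xi^*$ be the supremum of $|\Xi_t|$ over $[t_0,t_0+2T]$. We have $Y\le Kr^3$ outside an event of exponentially small probability. A union bound over a grid of mesh $r^{-8}$ then shows that, for a large constant $K_3$, the event $B=\{\Xi^*>K_3\sqrt{r\log r}\}$ has probability at most $r^{-40}$. Since $\E Y^4\le Kr^{12}$,
\begin{equation}\label{eq-bad}
\E[(\Xi^*)^2;B]\le Kr^{-10}.
\end{equation}

\emph{Step 3: nonnegativity.} Outside $B$ we bound $|\Xi_t|$ by $K_3\sqrt{r\log r}$ in \eqref{eq-test}. Because $Q$ and $dU$ are nonnegative, only their means remain. These are controlled by \eqref{eq-t0} and Lemma \ref{lem-count}.

On $B$ we use $|Q(t)|\le K(|Q(t_0)|+Y)$, and the independence of $\Xi^*$ and $Q(t_0)$. Together with \eqref{eq-bad} and $V\le r$, this gives $\E[\Xi^*|Q(t)|;B]\le1$. By \eqref{eq-bad} and Lemma \ref{lem-count}, the event $B$ also contributes at most $1$ to the second expectation in \eqref{eq-test}. Hence
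$$
\Big|\int\psi\,\bar q\Big|\le K(1+V)\frac{\sqrt{r\log r}}r=K\zeta,\qquad
\Big|\int\psi\,\bar u'\Big|\le K\sqrt{r\log r}.
$$
The constants do not depend on $\psi$, so the same bounds hold for the norms of $\bar q$ and $\bar u'$ in $L^2[0,T]$. Take $\gamma_i=-\bar u'$ on $[0,T]$. By \eqref{eq-linear}, $\be_i-m*\gamma_i$ differs from $\bar q$ by at most $\sqrt h\le\zeta$ in $L^2[0,T]$. $\Box$

\subsection{Proof of the lower bound in Theorem \ref{th-main}}

We first remove the restriction to a finite horizon. Let $q_i=\be_i-m*\gamma_i$. At all times $|q_i|\le1+K\sqrt T\|\gamma_i\|\le Kr^2$. Since $T/r=r$, Lemma \ref{lem-response} shows that $e^{-t/r}q_i(t)$ has norm at most $K\zeta$ on the whole half-line. Its transform is
$$
\frac{\be_i-R(s+1/r)\,\Gamma_i(s)}{s+1/r},\qquad\text{where }\ \Gamma_i(s)=\hat\gamma_i(s+1/r).
$$
Now $|s+1/r|\le|s+1|$ and $|R(s+1/r)-R(s)|\le K/r$. Therefore
\begin{equation}\label{eq-columns}
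\|\Gamma_i\|^2\le Kr\log r,\qquad\Big\|\frac{\be_i-R\Gamma_i}{1+s}\Big\|\le K\zeta+\frac Kr\|\Gamma_i\|\le K\zeta .
\end{equation}
Let $\Gamma^0$ have the columns $\Gamma_i$ for $i\in\cI$, and zero columns for $j\in\cJ$.

It remains to treat the agent queues. For each of them choose a service type that uses it, and let the constant matrix $\Sigma$ select the corresponding columns of $R$. The agent rows of $R(s)\Sigma$ form a square matrix $P(s)-I$. Since agents go home with positive probability, the absolute column sums of $P(s)$ are bounded by a constant less than $1$. So $(P(s)-I)^{-1}$ is analytic and bounded.

Let $\Pi$ be the projection onto the agent coordinates, and put
$$Y_2=\Sigma(P-I)^{-1}\Pi,\qquad Y_1=I-RY_2 .$$
Both are bounded and analytic, and the agent rows of $Y_1$ vanish. Define $\Gamma=\Gamma^0Y_1+rY_2/(r+s)$. Then $\|\Gamma\|^2\le Kr\log r$ and
$$
I-R\Gamma=(I-R\Gamma^0)Y_1+\frac s{r+s}\,RY_2 .
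$$
Only the customer columns of $I-R\Gamma^0$ enter the first term, so \eqref{eq-columns} applies to it. The second term, divided by $1+s$, has norm at most $K/\sqrt r\le K\zeta$. We have proved that
$$
\ep(Kr\log r)\le K(1+V)\sqrt{\frac{\log r}r}.
$$
Hence $1+V\ge\sqrt{r/\ell}\,\ep(r\ell)=W(r\ell)/\ell$ when $\ell$ is a large enough multiple of $\log r$. $\Box$

\section{The least-squares problem}
\label{secW}

\subsection{Proof of Theorem \ref{th-formula}}

Let $w$ equal $-1$ on $\cI$ and $+1$ on $\cJ$, and fix $j\in\cJ$. The service columns of $R$ are constant. Since the graph is connected, they span $w^\perp$. So there is a constant matrix $\Sigma$ with $R(s)\Sigma z=z$ for all $z\in w^\perp$. Moreover $w^TR=fP$, where $P$ is a constant matrix of acceptance probabilities that has a right inverse $P^+$.

Given a matrix $\Gamma$, the vector $g=P\Gamma\be_j$ satisfies $1-fg=w^T(I-R\Gamma)\be_j$. Conversely, given a vector $g\in H^2$ with $\|g\|^2\le b$, put
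$$
\Gamma=P^+gw^T+\Sigma\Big[(\be_jf-RP^+)\,gw^T+\frac b{b+s}(I-\be_jw^T)\Big].
$$
Then $\|\Gamma\|^2\le Kb$. The columns of the bracket lie in $w^\perp$, so
$$
I-R\Gamma=\be_j(1-fg)w^T+\frac s{b+s}(I-\be_jw^T).
$$
Using $\ep_f(b)\ge c/\sqrt b$, we get $\ep_f(Kb)\le K\ep(b)$ and $\ep(Kb)\le K\ep_f(b)$ for $b\ge1$. The first claim follows after enlarging the constant in $\ell$.

Now let $d=1$ and $\rho>0$. Let $O$ be the outer function with $|O|^2=|f/(1+s)|^2+\rho$ on the imaginary axis and $O(1)>0$. Both $O$ and $1/O$ are bounded, so $\chi=Og$ ranges over $H^2$ when $g$ does. The inner product with $1/(1+s)$ is evaluation at $s=1$, and $\|1/(1+s)\|^2=1/2$. Therefore, with $a=f(1)/(2O(1))$,
$$
\Big\|\frac{1-fg}{1+s}\Big\|^2+\rho\|g\|^2=\frac12-2a\re\chi(1)+\|\chi\|^2=\frac{1-a^2}2+\Big\|\chi-\frac a{1+s}\Big\|^2 .
$$
The Poisson formula for the outer function $(1+s)O(s)$ at $s=1$ gives $a^2=e^{-J(\rho)}$. So the minimum over $g$ is $(1-e^{-J(\rho)})/2$. The problem defining $\ep_f(b)^2$ is convex, and $g=0$ is strictly feasible. Lagrange duality now gives \eqref{eq-J}. $\Box$

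\subsection{Proof of Corollary \ref{cor-laws}}

By Theorem \ref{th-formula} it is enough to estimate $\ep_f(b)$ for large $b$. For upper bounds we may use a single acceptance law, with transform $f_1$. If $f_1$ is outer, its function $J$ reduces to
\begin{equation}\label{eq-Jouter}
J(\rho)=\frac1\pi\int\log\Big(1+\frac{\rho(1+\omega^2)}{|f_1(\ii\omega)|^2}\Big)\frac{d\omega}{1+\omega^2}.
\end{equation}

(a) We have $|f(s)|\le Ks^{-\alpha}$ for real $s\ge1$. Inequality \eqref{eq-point} with $s=Kb^{1/(2\alpha+1)}$ gives $\ep_f(b)^2\ge cb^{-1/(2\alpha+1)}$. For the converse let $f_1=(1+s/\beta)^{-\alpha}$. Take $g=(1+s/\omega)^{-n}/f_1$, with $\omega\ge1$ and an integer $n>\alpha+1/2$. Then $\|g\|^2\le K\omega^{2\alpha+1}$ and $\|(1-f_1g)/(1+s)\|^2\le K/\omega$. Choose $\omega=cb^{1/(2\alpha+1)}$.

(b) The lower bound is that of (a) with $\alpha=1$. A bounded nonincreasing density is a multiple of the tail of a probability law on $(0,\infty)$. So $f_1(s)=cp(s)/s$, where $1-p$ is the Laplace transform of that law. Both $p$ and $s$ have positive real part in the half-plane. Hence they are outer, and \eqref{eq-Jouter} applies.

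For an integer $n$ put $\delta_n=K\sqrt\rho\,(1+n^2)$. On the interval $|\omega-n|\le1/2$, the logarithm in \eqref{eq-Jouter} is at most
$$\log(1+\delta_n^2/|p|^2)\le2\log|1+\delta_n/p|.$$
The right side is a nonnegative harmonic function in the half-plane. Its integral over the interval is therefore at most a constant times its value at $1+\ii n$. Since $|p(1+\ii n)|\ge p(1)>0$,
$$
J(\rho)\le K\sum_n\frac{\log(1+K\delta_n)}{1+n^2}\le K\rho^{1/4}.
$$
By \eqref{eq-J}, $\ep_f(b)^2\le\sup_\rho(K\rho^{1/4}-\rho b)\le Kb^{-1/3}$.

(c) For a lognormal $S$ and large real $s$,
$$e^{-1}\pr\{S\le1/s\}\le\E e^{-sS}\le\pr\{S\le(\log s)^3/s\}+e^{-(\log s)^3}.$$
Let $f_1$ belong to the law with the largest variance $v^2$. Then $-\log f_1(s)$ and $-\log|f(s)|$ are both asymptotic to $(\log s)^2/(2v^2)$. Fix a small $\eta>0$. Inequality \eqref{eq-point} with $\log s=(v+\eta)\sqrt{\log b}$ gives $\ep_f(b)^2\ge c/s$.

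For the converse we use Thorin's theorem \cite{Thorin}: a lognormal law has transform
$$f_1(s)=\exp\Big(-\int\log(1+s/t)\,\mu(dt)\Big)$$
for a positive measure $\mu$ on $(0,\infty)$. Thus $f_1$ is outer and $|f_1(\ii\omega)|\ge f_1(|\omega|)$. Values $\rho\ge1/b$ do not contribute to the supremum in \eqref{eq-J}, so $\ep_f(b)^2\le J(1/b)$. Split the integral \eqref{eq-Jouter} at $|\omega|=\omega_0$, where $\log\omega_0=(v-\eta)\sqrt{\log b}$. The inner part is at most $b^{-c}$, with $c$ depending on $\eta$. The outer part is at most $K(\log\omega_0)^2/\omega_0$. Letting $\eta\to0$, we get
$$\ep_f(b)=\exp\big(-(v/2+o(1))\sqrt{\log b}\,\big).$$
The factors $\ell$ in \eqref{eq-main} are absorbed in the $o(1)$.

(d) If all acceptance times exceed $a>0$, then $fg/(1+s)$ is the transform of a function that vanishes on $[0,a]$. Hence $\ep_f(b)^2\ge\int_0^ae^{-2t}dt$ for all $b$. $\Box$

\subsection{Proof of Corollary \ref{cor-rational}}

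If $\sigma(s)=0$ for some $s$ with $\re s>0$, then \eqref{eq-point} gives $\ep(b)\ge c$. Suppose there is no such zero.

The real rational functions that are bounded on $\re s\ge0$ form a principal ideal domain, so $R$ has a Smith form over this ring \cite{Vid}. Let $\chi$ be its last invariant factor. Then $\sigma$ is comparable to $|\chi|$ on the half-plane, and $R$ has an analytic right inverse $R^\dagger$ with $|R^\dagger|\le K/|\chi|$. Let $\ii\omega_1,\dots,\ii\omega_n$ be the zeros of $\chi$ on the imaginary axis. Their multiplicities are at most $\nu+1$, the order of $\chi$ at infinity is at most $\nu$, and equality holds in at least one of these cases. We have $\nu\ge1$, because $w^TR(s)\to0$ as $s\to+\infty$ for the vector $w$ in the proof of Theorem \ref{th-formula}.

Apply \eqref{eq-point} with $s=Kb^{1/(2\nu+1)}$ or with $s=\ii\omega_l+cb^{-1/(2\nu+1)}$, according to where equality holds. This gives $\ep(b)^2\ge cb^{-1/(2\nu+1)}$. For the converse take $\Gamma=\varphi R^\dagger$, where
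$$
\varphi(s)=(1+\eta s)^{-\nu-1}\prod_{l=1}^n\Big(\frac{s-\ii\omega_l}{s-\ii\omega_l+\eta}\Big)^{\nu+1},\qquad 0<\eta<1 .
$$
Integration along the imaginary axis gives $\|\Gamma\|^2\le K\eta^{-2\nu-1}$ and $\|(1-\varphi)/(1+s)\|^2\le K\eta$. Choose $\eta=Kb^{-1/(2\nu+1)}$ and apply Theorem \ref{th-main}. $\Box$

\section{Examples}
\label{secEx}

{\bf Two poor pools can make a good system.} Consider a connected system. Let the acceptance time be exponential with probability $a$, and otherwise Erlang with four phases, all of rate $1$. Its transform is
$$\frac a{1+s}+\frac{1-a}{(1+s)^4}.$$
The zeros solve $(1+s)^3=-(1-a)/a$. For $0<a<1/9$ two of them lie in the right half-plane, so $V(r)\approx\sqrt r$ by Corollary \ref{cor-rational}. Now use two pools with different values of $a$ in $(0,1/9)$. Their transforms have no common zero, and $V(r)\approx r^{1/3}$. The two pools together are polynomially better than either one alone, whatever its size $C_p$.

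{\bf Faster responses can lengthen the queues.} There are two classes with equal arrival rates, two skills and one large pool. Skill $j$ serves class $j$ only. After a service the customer leaves and the agent goes home. There are two invitation types. With probability $p\in(1/2,1)$, type $j$ yields an agent of skill $j$ after an exponential time of rate $\beta$. Otherwise it yields an agent of the other skill after an exponential time of rate $\beta'$.

The agent rows of the invitation columns form a symmetric $2\times2$ matrix, and $\sigma(s)$ is comparable to the smaller modulus of its eigenvalues. These are
$$
\frac{\beta\beta'+(p\beta+(1-p)\beta')s}{(\beta+s)(\beta'+s)}\qquad\text{and}\qquad
\frac{(2p-1)\beta\beta'+(p\beta-(1-p)\beta')s}{(\beta+s)(\beta'+s)} .
$$
Corollary \ref{cor-rational} gives
$$
V(r)\approx\begin{cases}r^{1/3},&(1-p)\beta'<p\beta,\\ r^{2/5},&(1-p)\beta'=p\beta,\\ r^{1/2},&(1-p)\beta'>p\beta.\end{cases}
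$$
In the last case, the early effect of an invitation on the imbalance between the skills is opposite to its final effect. The same mechanism is known in deterministic control from the quadruple-tank process \cite{Joh}.

\section{Discussion and further work}
\label{secDisc}

{\bf Summary.} For multi-class, multi-pool systems with finite pools and general response and service times, the least achievable waiting is described by the least-squares problem \eqref{eq-W}. Up to the logarithms in \eqref{eq-main}, nothing is gained from nonlinear control, from knowing the arrival rates, or from learning the responses in advance. What matters is how well the delay between an invitation and its effect can be inverted with limited effort.

{\bf Comment on the assumptions.} The lower bound uses pools of size proportional to $r$, through Lemma \ref{lem-count} and the bound on the queues in Lemma \ref{lem-response}. The upper bound also applies to unlimited pools. Unlike the stylized scheme of \cite{PS}, our policies cannot withdraw an invitation at will. They may, however, keep a customer and a compatible agent waiting at the same time, and the linear scheme does so when it holds its safety stock. The scheme uses the laws of the outcomes. Its cycle length was chosen to make the proof short and is not a practical recommendation.

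{\bf Future work.} We have not determined whether the logarithms in \eqref{eq-main} can be removed in general, nor the leading constants in the cases of Corollary \ref{cor-laws}. Impatient customers and agents, time-varying arrival rates, and pools without spare capacity are not covered by our proofs.

\end{document}
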